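\documentclass[10pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\F}{\mathcal{F}}
\newcommand{\td}{\widetilde{d}}
\newcommand{\tde}{\widetilde{\delta}}
\newcommand{\tD}{\widetilde{\Delta}}
\newcommand{\tH}{\widetilde{H}}
\newcommand{\bs}{\overline{\ast}}
\newcommand{\dv}{\operatorname{div}}

\begin{document}
\title{A short proof of Poincar\'e duality for twisted basic cohomology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the theorem of Habib and Richardson
that the twisted basic cohomology of a transversally oriented Riemannian
foliation satisfies Poincar\'e duality. The basic projection is shown to
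preserve smoothness by Bayes' formula, and the Hodge decomposition then follows
by linear algebra from the classical Fredholm alternative.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Basic forms on a Riemannian foliation}

Let $M$ be a closed manifold, not necessarily orientable, with a transversally
oriented Riemannian foliation $\F$ of codimension $q$ and a bundle-like metric
$g$. Thus $M$ is covered by open sets $U$ with Riemannian submersions $U\to T$
onto oriented Riemannian $q$-manifolds. The fibers are the plaques of $\F$, and
two such submersions differ locally by an orientation-preserving isometry. We
call the manifolds $T$ \emph{local quotients} and put $Q=(T\F)^{\perp}$.

Write $\Omega$ for the space of smooth real forms on $M$. A form is
\emph{basic} if it is locally pulled back from the local quotients. The basic
forms make up a subcomplex $\Omega_b\subset\Omega$ and are sections of
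$\Lambda Q^*\subset\Lambda T^*M$. We denote the pointwise inner product by
$(\cdot,\cdot)$, the Riemannian density by $dv$, and the $L^2$ inner product by
$\langle\cdot,\cdot\rangle$. Orthogonal complements are taken inside $\Omega$.

The volume forms and Hodge stars of the local quotients define a closed basic
$q$-form $\nu$ and the \emph{transversal star operator}
$\bs:\Omega_b^k\to\Omega_b^{q-k}$. This operator is a bijective isometry, its
square is $\pm1$ in each degree, and
$\alpha\wedge\bs\beta=(\alpha,\beta)\nu$ for $\alpha,\beta\in\Omega_b^k$.

\subsection{Mean curvature and twisted basic cohomology}

The cohomology of $(\Omega_b,d)$ can fail to satisfy Poincar\'e duality
\cite{Ca}. The failure is governed by the mean curvature of the leaves
\cite{KTduality,Al}. This is the section $\kappa$ of $Q^*$ given by
\[
\kappa(X)=\sum_i(\nabla_{f_i}f_i,X),\qquad X\in Q,
\]
where $\nabla$ is the Levi-Civita connection and $(f_i)$ is a local orthonormal
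frame of $T\F$. Let $P$ be the orthogonal projection onto the $L^2$ closure of
$\Omega_b$. \'Alvarez L\'opez \cite{Al} showed that $\kappa_b=P\kappa$ is a
smooth closed basic form; we reprove this below.

Habib and Richardson \cite{HR} introduced the operators
\[
\td=d-\tfrac12\kappa_b\wedge,\qquad
\tde=P\delta-\tfrac12\kappa_b\lrcorner,\qquad
D_b=\td+\tde,\qquad
\tD=\td\,\tde+\tde\,\td
\]
on $\Omega_b$. Here $\delta$ is the codifferential of $M$, so that $\tde$ is the
adjoint of $\td$ on $\Omega_b$. The \emph{twisted basic cohomology}
$\tH^*(M,\F)$ is the cohomology of $(\Omega_b,\td)$. Their main theorem
\cite[Theorem 3.1]{HR} says that $\bs$ identifies the eigenspaces of $\tD$ in
degrees $k$ and $q-k$, and gives an isomorphism
$\tH^k(M,\F)\cong\tH^{q-k}(M,\F)$.

\subsection{Known approaches}

The proof in \cite{HR} has three ingredients. The first is that $P$ preserves
smoothness \cite{Al,PaRi}. This is obtained from Molino's structure theorem
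\cite{Mo}, by integrating over the fibers of the fibration of the transverse
frame bundle by leaf closures. The second is a list of commutation rules for
$\bs$, derived from formulas in \cite{PaRi}.

The third ingredient is the Hodge decomposition for $\td$. It is stated in
\cite{HR} with a reference to the analogous proofs for $d$, of which there are
several. El Kacimi-Alaoui and Hector \cite{EKH} used Molino's theory, as does
the general theory of transversally elliptic operators in \cite{EK}. Kamber and
Tondeur \cite{KT} assumed $\kappa$ basic and extended the basic Laplacian to an
elliptic operator on $M$, and Nishikawa, Ramachandran and Tondeur \cite{NRT}
used the heat equation. \'Alvarez L\'opez \cite{Al} and Park and Richardson
\cite{PaRi} treated arbitrary bundle-like metrics. The latter authors related
the basic Laplacian to an elliptic operator on $M$ by means of $P$, and
developed its spectral theory and heat kernel. Sergiescu's duality theorem
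\cite{Se} also depends on Molino's theory; see \cite[Section 3]{Lin} for a
recent account.

\subsection{Main result and outline}

We prove the theorem of Habib and Richardson (Theorem \ref{main} below) for an
arbitrary bundle-like metric, quoting no theorem about foliations. Besides
standard calculus and measure theory, the proof uses only the following
classical fact.

\begin{theorem}[Fredholm alternative; see {\cite[Chapter IV, \S4]{We}}]
\label{fredholm}
Let $A:\Omega\to\Omega$ be an elliptic differential operator on the closed
manifold $M$, with formal adjoint $A^*$. Then $\ker A$ is finite-dimensional,
and $A^*\Omega=(\ker A)^{\perp}$.
\end{theorem}

Each of the three ingredients is replaced by a short argument.

\begin{itemize}
\item In Section \ref{sec:projection} we view $P$ as a conditional expectation.
Bayes' formula expresses the derivatives of the expectation of a smooth
function through expectations of other smooth functions, and smoothness follows
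by induction. Leaf closures play no role.

\item In Section \ref{sec:hodge}, one integration by parts gives $d\kappa_b=0$
and the identity
$\langle\tD\alpha,\alpha\rangle=\|\td\alpha\|^2+\|\td\,\bs\alpha\|^2$. The right
side is visibly invariant under $\bs$, so no list of sign rules is needed.

\item In the same section we obtain the Hodge decomposition by applying $P$ to
Theorem \ref{fredholm}. This requires no elliptic estimates, spectral theory or
heat kernel for basic forms.
\end{itemize}

Section \ref{sec:duality} contains the theorem and two corollaries, and
Section \ref{sec:example} an example.

Several of the tools are borrowed. The lift to the frame bundle is due to
Molino \cite{Mo} and is used for $P$ in \cite{Al,PaRi}. Lemma \ref{stokes} is an
integrated form of Rummler's formula \cite{Rum}, and our proof that
$d\kappa_b=0$ is the dual of the one in \cite{Al}. The elliptic extension in
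Lemma \ref{extension} and the intertwining relation \eqref{intertwine} follow
\cite{KT,PaRi}. Formula \eqref{derivative} is related to the formula for
$dP-Pd$ in \cite{PaRi} (recalled in \cite[Section 3]{HR2}), which is derived
once $P$ is known to preserve smoothness. For compact leaves and basic mean
curvature, the average is differentiated in \cite[Lemma 3.1]{LR}. We have not
found elsewhere the induction in Lemma \ref{expectation} or the linear algebra
argument in Proposition \ref{hodge}.

\section{The basic projection}\label{sec:projection}

Let $N$ be a closed foliated manifold with a smooth positive density $\mu$. Let
$E$ denote conditional expectation with respect to the $\sigma$-algebra of Borel
sets that are unions of leaves. For a bounded Borel function $f$, the function
$Ef$ is Borel and constant on leaves, and it is determined almost everywhere by
\begin{equation}\label{defE}
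\int_N u\,Ef\,\mu=\int_N uf\,\mu
\end{equation}
for all bounded Borel functions $u$ that are constant on leaves. Recall that
$E(uf)=u\,Ef$ for such $u$, and that $\inf f\le Ef\le\sup f$.

Suppose that a diffeomorphism $\phi$ permutes the leaves, and write
$\phi^*\mu=J\mu$. Apply \eqref{defE} to $u\circ\phi^{-1}$ and change variables.
This gives
\[
\int_N u\,(Ef\circ\phi)J\,\mu=\int_N u\,(f\circ\phi)J\,\mu .
\]
Since $Ef\circ\phi$ is constant on leaves, we obtain \emph{Bayes' formula}
\begin{equation}\label{bayes}
Ef\circ\phi=\frac{E\big((f\circ\phi)J\big)}{EJ}.
\end{equation}
We call a vector field \emph{foliate} if its flow permutes the leaves.

\begin{lemma}\label{expectation}
Suppose that the foliate vector fields span every tangent space of $N$. If $f$
is smooth, then $Ef$ has a smooth representative, and this representative is
constant on leaves.
\end{lemma}

\begin{proof}
Let $X$ be foliate, with flow $\phi_t$ and Jacobians $J_t$. Uniformly on $N$,
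\[
J_t=1+t\dv X+O(t^2),\qquad (f\circ\phi_t)J_t=f+t\dv(fX)+O(t^2),
\]
with divergences taken relative to $\mu$. Since $E$ is bounded on $L^\infty$,
the right side of \eqref{bayes} for $\phi=\phi_t$ is differentiable at $t=0$ as
a curve in $L^\infty$. Hence, in the sense of distributions,
\begin{equation}\label{derivative}
X(Ef)=E\big(\dv(fX)\big)-Ef\cdot E(\dv X).
\end{equation}

Let $W^{m,\infty}$ be the algebra of functions whose distributional derivatives
of order at most $m$ are bounded. We claim that $E$ maps $C^\infty(N)$ into
$W^{m,\infty}$ for every $m$. This is clear for $m=0$. If it holds for $m$, then
the right side of \eqref{derivative} lies in $W^{m,\infty}$. Every vector field
is locally a combination of foliate ones with smooth coefficients, so
$Ef\in W^{m+1,\infty}$. The claim follows, and so $Ef$ has a smooth
representative.

If $X$ is tangent to the leaves, then $Ef\circ\phi_t=Ef$. The smooth
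representative satisfies this equation almost everywhere, hence everywhere, so
it is constant on leaves.
\end{proof}

\begin{proposition}[\cite{Al,PaRi}]\label{projection}
The projection $P$ maps $\Omega$ onto $\Omega_b$. In particular, $\kappa_b$ is a
smooth basic one-form.
\end{proposition}

\begin{proof}
Let $N\to M$ be the $O(q)$-bundle of orthonormal frames of $Q$. Let $\mu$ be the
product of $dv$ and normalized Haar measure on the fibers. Each submersion
$U\to T$ induces a submersion of $N|_U$ onto the orthonormal frame bundle
$O(T)$, and the fibers of these submersions define a foliation of $N$. The group
$O(q)$ preserves $\mu$ and permutes the leaves.

The manifold $O(T)$ is framed by the standard horizontal fields of the
Levi-Civita connection and the generators of the $O(q)$-action. This framing is
preserved by isometries, so it defines a global framing of the normal bundle of
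the foliation of $N$. Vector fields on $N$ that represent it are locally
projectable, hence foliate. Together with the fields tangent to the leaves they
span $TN$, so Lemma \ref{expectation} applies.

Evaluating $\alpha\in\Omega^k$ on frames gives an equivariant smooth function
$\widehat\alpha:N\to\Lambda^k(\mathbb{R}^q)^*$. Every equivariant smooth
function comes from a unique section of $\Lambda^kQ^*$, and this section is
basic exactly when the function is constant on leaves. Apply $E$ to each
component of $\widehat\alpha$. The result is smooth and constant on leaves by
Lemma \ref{expectation}, and it is equivariant by \eqref{bayes} with $J=1$. Thus
$E\widehat\alpha=\widehat\gamma$ for some $\gamma\in\Omega_b^k$. For every
$\beta\in\Omega_b^k$, equation \eqref{defE} gives
\[
\langle\gamma,\beta\rangle=\int_N(E\widehat\alpha,\widehat\beta)\,\mu
=\int_N(\widehat\alpha,\widehat\beta)\,\mu=\langle\alpha,\beta\rangle .
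\]
Therefore $P\alpha=\gamma$.
\end{proof}

From now on we regard $P$ as an operator on $\Omega$.

\section{The twisted differential and its Hodge decomposition}\label{sec:hodge}

For $\omega\in\Omega_b^q$ put $I(\omega)=\int_M(\omega,\nu)\,dv$. Then
$I(\alpha\wedge\bs\beta)=\langle\alpha,\beta\rangle$ for
$\alpha,\beta\in\Omega_b^k$.

\begin{lemma}\label{stokes}
For every $\beta\in\Omega_b^{q-1}$ we have $I(d\beta)=I(\kappa_b\wedge\beta)$.
\end{lemma}

\begin{proof}
Write $\beta=X\lrcorner\nu$ with $X\in\Gamma(Q)$. Then $X^\flat=\pm\bs\beta$ is
basic, and $d\beta=\mathcal{L}_X\nu$. For an oriented orthonormal frame $(e_j)$
of $Q$,
\[
(d\beta,\nu)=-\sum_j([X,e_j],e_j)=\sum_j(\nabla_{e_j}X,e_j).
\]
Also $\sum_i(\nabla_{f_i}X,f_i)=-\kappa(X)$, because $X$ is normal to the
leaves. Adding, we find $\dv X=(d\beta,\nu)-\kappa(X)$. The divergence theorem
and the identity $\kappa_b\wedge\beta=\kappa_b(X)\nu$ now give
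\[
I(d\beta)=\langle\kappa,X^\flat\rangle=\langle\kappa_b,X^\flat\rangle
=I(\kappa_b\wedge\beta).\qedhere
\]
\end{proof}

\begin{lemma}\label{adjoint}
We have $\td^{\,2}=0$, and $\tde=(-1)^k\,\bs^{-1}\td\,\bs$ on $\Omega_b^k$.
\end{lemma}

\begin{proof}
For $\gamma\in\Omega_b^{q-2}$, Lemma \ref{stokes} gives
\[
I(d\kappa_b\wedge\gamma)
=I\big(d(\kappa_b\wedge\gamma)\big)+I(\kappa_b\wedge d\gamma)
=I(\kappa_b\wedge\kappa_b\wedge\gamma)+I(dd\gamma)=0 .
\]
Taking $\gamma=\bs\,d\kappa_b$ shows that $d\kappa_b=0$, which is automatic if
$q<2$. Hence $\td^{\,2}=0$.

Now let $\alpha\in\Omega_b^{k-1}$ and $\beta\in\Omega_b^{q-k}$. The two halves
of $\kappa_b$ add up in the Leibniz rule:
\[
\td\alpha\wedge\beta-(-1)^k\alpha\wedge\td\beta
=d(\alpha\wedge\beta)-\kappa_b\wedge\alpha\wedge\beta .
\]
By Lemma \ref{stokes}, it follows that
\begin{equation}\label{parts}
I(\td\alpha\wedge\beta)=(-1)^kI(\alpha\wedge\td\beta).
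\end{equation}
For $\beta=\bs\eta$ with $\eta\in\Omega_b^k$, this reads
$\langle\td\alpha,\eta\rangle=(-1)^k\langle\alpha,\bs^{-1}\td\,\bs\eta\rangle$.
\end{proof}

Since $\bs$ is an isometry, every $\alpha\in\Omega_b^k$ satisfies
\begin{equation}\label{energy}
\langle\tD\alpha,\alpha\rangle=\|\td\alpha\|^2+\|\tde\alpha\|^2
=\|\td\alpha\|^2+\|\td\,\bs\alpha\|^2 .
\end{equation}

\begin{lemma}\label{extension}
There is an elliptic differential operator $A:\Omega\to\Omega$ whose restriction
to $\Omega_b$ is $D_b$.
\end{lemma}

\begin{proof}
By Lemma \ref{adjoint}, $D_b$ is given on each local quotient by the de Rham
operator of that quotient plus a term of order zero. So for locally defined
basic functions $f$ and basic forms $\alpha$,
\[
D_b(f\alpha)=fD_b\alpha+df\wedge\alpha-df\lrcorner\alpha .
\]
The operator $d+\delta$ of $M$ obeys the same rule, so $D_b-(d+\delta)$ is
linear over basic functions. Locally $\Lambda Q^*$ has a frame of basic forms,
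in which every basic form has basic coefficients. Hence $D_b-(d+\delta)$ is
given by a unique smooth bundle map $Z:\Lambda Q^*\to\Lambda T^*M$. Extend $Z$
by zero on the orthogonal complement of $\Lambda Q^*$, and put $A=d+\delta+Z$.
\end{proof}

For $\varphi\in\Omega$ and $\beta\in\Omega_b$, the symmetry of $D_b$ on
$\Omega_b$ gives
\[
\langle A^*\varphi,\beta\rangle=\langle\varphi,D_b\beta\rangle
=\langle P\varphi,D_b\beta\rangle=\langle D_bP\varphi,\beta\rangle .
\]
In other words,
\begin{equation}\label{intertwine}
PA^*=D_bP .
\end{equation}

\begin{proposition}[Hodge decomposition]\label{hodge}
The space $\mathcal{H}=\ker\tD$ is finite-dimensional, and there is an
orthogonal decomposition
\[
\Omega_b=\mathcal{H}\oplus\td\,\Omega_b\oplus\tde\,\Omega_b .
\]
Each class in $\tH^k(M,\F)$ has exactly one representative in
$\mathcal{H}^k=\mathcal{H}\cap\Omega_b^k$.
\end{proposition}

\begin{proof}
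Since $\td^{\,2}=0$, the spaces $\td\,\Omega_b$ and $\tde\,\Omega_b$ are
orthogonal. Together with \eqref{energy}, this shows that
$\mathcal{H}=\ker\td\cap\ker\tde=\ker D_b$. So the three summands are mutually
orthogonal. Moreover $\mathcal{H}=K\cap\Omega_b$, where $K=\ker A$ is
finite-dimensional.

Consider the subspace
\[
V=A^*\Omega+\ker P\subset\Omega .
\]
By Theorem \ref{fredholm} it contains $K^\perp$, so $V=K^\perp\oplus(V\cap K)$.
Thus $V^\perp$ is the orthogonal complement of $V\cap K$ in the
finite-dimensional space $K$, and $\Omega=V^\perp\oplus V$. An element of
$V^\perp$ is orthogonal to $\ker P$, so it is basic. Hence
$V^\perp\subset K\cap\Omega_b=\mathcal{H}$, and
\[
\Omega=\mathcal{H}+A^*\Omega+\ker P .
\]
Apply $P$ and use \eqref{intertwine}. We get
$\Omega_b=\mathcal{H}+D_b\Omega_b$, which proves the decomposition.

Finally, a basic form is $\td$-closed exactly when it is orthogonal to
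$\tde\,\Omega_b$. Therefore $\ker\td=\mathcal{H}\oplus\td\,\Omega_b$, and the
last assertion follows by taking components of degree $k$.
\end{proof}

\section{The duality theorem and its corollaries}\label{sec:duality}

\begin{theorem}[Habib--Richardson {\cite[Theorem 3.1]{HR}}]\label{main}
Let $\F$ be a transversally oriented Riemannian foliation of codimension $q$ on
a closed manifold $M$, with any bundle-like metric, and let $0\le k\le q$. Then
$\bs\tD=\tD\bs$. For every $\lambda\ge0$, the operator $\bs$ is an isomorphism
from the $\lambda$-eigenspace of $\tD$ on $\Omega_b^k$ onto the
$\lambda$-eigenspace of $\tD$ on $\Omega_b^{q-k}$. In particular it maps
$\mathcal{H}^k$ onto $\mathcal{H}^{q-k}$, and acting on harmonic representatives
it induces an isomorphism
\[
\tH^k(M,\F)\cong\tH^{q-k}(M,\F).
\]
\end{theorem}

\begin{proof}
Since $\bs^2=\pm1$, the right side of \eqref{energy} is unchanged when $\alpha$
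is replaced by $\bs\alpha$. So the symmetric operators $\tD$ and
$\bs^{-1}\tD\,\bs$ on $\Omega_b^k$ have the same quadratic form, and they are
equal by polarization. As $\bs$ is bijective, it identifies the eigenspaces. The
statement about cohomology is the case $\lambda=0$ combined with
Proposition \ref{hodge}.
\end{proof}

\begin{remark}
The eigenspaces are the same if one works in the $L^2$ closure of $\Omega_b$.
Suppose that $u$ lies in this closure and is orthogonal to
$(\tD-\lambda)\Omega_b$. Since $\tD=D_b^2$, equation \eqref{intertwine} gives
\[
\langle u,((A^*)^2-\lambda)\varphi\rangle
=\langle u,(\tD-\lambda)P\varphi\rangle=0\qquad\text{for all }\varphi\in\Omega .
\]
So $u$ is a weak solution of the elliptic equation $A^2u=\lambda u$ on $M$. By
elliptic regularity it is smooth, and $u=Pu$ is basic.
\end{remark}

\begin{corollary}
The formula $([\alpha],[\beta])\mapsto I(\alpha\wedge\beta)$ defines a
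nondegenerate pairing of $\tH^k(M,\F)$ with $\tH^{q-k}(M,\F)$. If $q$ is odd,
then $\sum_k(-1)^k\dim\tH^k(M,\F)=0$.
\end{corollary}

\begin{proof}
The pairing is well defined by \eqref{parts}. It is nondegenerate because
$I(h\wedge\bs h)=\|h\|^2$ for $h\in\mathcal{H}^k$. When $q$ is odd, the terms
$k$ and $q-k$ of the sum cancel.
\end{proof}

Lemma \ref{stokes} also gives a quick proof of the invariance results of
\cite{Al,HR0,HR}.

\begin{corollary}
The dimensions of the groups $\tH^k(M,\F)$ do not depend on the bundle-like
metric. The eigenvalues of $D_b$ and $\tD$, with multiplicities, depend only on
the transverse metric.
\end{corollary}

\begin{proof}
Let primes refer to a second bundle-like metric. Write $\nu'=c\,\nu$ and
$dv'=c\rho\,dv$, and put $w=P\rho$. The construction of $P$ shows that
$w\ge\min\rho>0$. For $\omega\in\Omega_b^q$ we have $I'(\omega)=I(w\omega)$.
Lemma \ref{stokes}, used for both metrics, gives
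\[
I'(\kappa_b'\wedge\beta)=I'(d\beta)=I\big(d(w\beta)-dw\wedge\beta\big)
=I'\big((\kappa_b-d\log w)\wedge\beta\big)
\]
for all $\beta\in\Omega_b^{q-1}$. Hence $\kappa_b'=\kappa_b-d\log w$ and
$\td{\,}'=w^{-1/2}\,\td\,w^{1/2}$, which proves the first claim. If the
transverse metrics agree, then
$\langle\alpha,\beta\rangle'=\langle w^{1/2}\alpha,w^{1/2}\beta\rangle$ on
$\Omega_b$. In that case $w^{1/2}$ intertwines the adjoints as well.
\end{proof}

\section{An example}\label{sec:example}

The flow of Carri\`ere \cite{Ca}, also treated in \cite{HR}, shows why the
coefficient $\frac12$ is needed. Take a matrix in $\mathrm{SL}_2(\mathbb{Z})$
with eigenvalues $e^{\pm\ell}$, where $\ell>0$, and let $x,s$ be linear
coordinates along its eigendirections. Let $M$ be its mapping torus, glued by
$(x,s,t)\sim(e^{\ell}x,e^{-\ell}s,t+1)$, with the metric
\[
g=e^{-2\ell t}dx^2+\sigma^2+dt^2,\qquad \sigma=e^{\ell t}ds .
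\]
The leaves are the $x$-lines, which are dense in the tori $t=\mathrm{const}$.
The basic forms are the combinations of $1$, $dt$, $\sigma$ and
$dt\wedge\sigma$ whose coefficients are $1$-periodic functions of $t$, and
$\kappa_b=\kappa=\ell\,dt$.

For real $a$, the differential $d_a=d-a\,\kappa_b\wedge$ satisfies
\[
d_af=(f'-a\ell f)\,dt,\qquad
d_a(f\sigma)=\big(f'+(1-a)\ell f\big)\,dt\wedge\sigma .
\]
Its Laplacian acts as $-\partial_t^2+a^2\ell^2$ on the coefficients of $1$ and
$dt$, and as $-\partial_t^2+(1-a)^2\ell^2$ on those of $\sigma$ and
$dt\wedge\sigma$. The spectra in degrees $0$ and $2$ therefore agree only for
$a=\frac12$. For that value the Laplacian is positive, so $\tH^*(M,\F)=0$.

\end{document}
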